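\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Integers}{\mathbb{Z}}

\title[Lower bounds for resonances on every sheet]
{A short proof of lower bounds on every sheet for obstacle resonances
in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider scattering by a nonempty obstacle in $\Real^d$, $d$ even, with
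Dirichlet or admissible Robin boundary conditions. Christiansen proved that
the resonance counting function $n_m(r)$ of each nonphysical sheet has order
$d$. We give a short proof of this theorem which uses no Weyl asymptotics and
no high energy estimate on the real axis. It yields the stronger bound
$n_m(r)\geq cr^d$ for all large $r$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that an obstacle in an even-dimensional
Euclidean space has resonances of the maximal order of growth on every
nonphysical sheet.

Throughout, $d\geq 2$ is even, $\mco\subset\Real^d$ is a nonempty bounded open
set with smooth boundary, and $\Omega=\Real^d\setminus\overline{\mco}$ is
connected. Write $\partial_n$ for the unit normal derivative pointing out of
$\Omega$. Let $P\geq 0$ be $-\Delta$ on $\Omega$ with either the Dirichlet
condition or an admissible Robin condition
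$$(\partial_n+h)u=0\ \text{ on }\partial\mco,\qquad
h\in C^1(\partial\mco),\quad h\geq 0.$$
The Neumann condition is the case $h=0$.

The resolvent $R(\lambda)=(P-\lambda^2)^{-1}$, $\Im\lambda>0$, continues
meromorphically, as a map from $L^2_{\rm comp}$ to $L^2_{\rm loc}$, to the
logarithmic cover $\Lambda$ of $\Complex\setminus\{0\}$; see \cite{sj-zw}. Its
poles are the resonances. The multiplicity $\mu_R(\lambda_0)$ is the rank of
$\oint R(\lambda)\,d\lambda$, taken over a small circle about $\lambda_0$. By
self-adjointness and Rellich's uniqueness theorem, no resonance has
$0\leq\arg\lambda\leq\pi$. For $m\in\Integers$ put
$$\Lambda_m=\{\lambda\in\Lambda:\ m\pi<\arg\lambda<(m+1)\pi\},\qquad
n_m(r)=\sum_{\lambda\in\Lambda_m,\ |\lambda|<r}\mu_R(\lambda).$$

\begin{thm}\label{thm:main}
Let $d$ be even, let $P$ be as above, and let
$m\in\Integers\setminus\{0\}$. There is a $c>0$ such that
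\begin{equation}\label{eq:main}
n_m(r)\geq cr^d\quad\text{for all sufficiently large } r.
\end{equation}
Consequently
$$\lim_{r\rightarrow\infty}\frac{\log n_m(r)}{\log r}=d.$$
\end{thm}

The second assertion follows from the first and from Vodev's upper bound
\cite{vodev1,vodev2}: for each $m$,
\begin{equation}\label{eq:vodev}
n_m(r)=O(r^d)\quad\text{as } r\rightarrow\infty.
\end{equation}

With $\limsup$ in place of $\lim$, the second assertion is the main theorem of
Christiansen \cite{ch-obstacle}. For $m=\pm1$, Christiansen later proved
(\ref{eq:main}) in \cite{ch-sharp}, using a Poisson formula, the singularity
of the wave trace at $t=0$, and high energy resolvent estimates. That paper
covers other perturbations as well, but notes that its method does not seem to
reach the remaining sheets. For $|m|\geq2$ and general obstacles,
(\ref{eq:main}) appears to be new. Results for Schr\"odinger operators in even
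dimensions may be found in \cite{ch-fixed,cunningham}.

Like \cite{ch-obstacle}, we count the zeros of a determinant on the physical
sheet. Let $S(\lambda)=I+A(\lambda)$ be the scattering matrix, whose
definition is recalled in Section \ref{s:bounds}, and set
$$f_m(\lambda)=\det\bigl(I+mA(\lambda)\bigr)
=\det\bigl(mS(\lambda)-(m-1)I\bigr).$$
We use the following result of Christiansen and Hislop, which we state only
for $\lambda_0\in\Lambda_0$, where $\mu_R(\lambda_0)=0$.

\begin{prop}[{\cite[Corollary 4.9]{ch-hi}}]\label{p:zeros}
If $m\geq1$ and $\lambda_0\in\Lambda_0$, then $\mu_R(e^{im\pi}\lambda_0)$ is
the order of vanishing of $f_m$ at $\lambda_0$.
\end{prop}

This identity comes from general black box theory and says nothing about the
existence of resonances. Both it and (\ref{eq:vodev}) are also quoted without
proof in \cite{ch-obstacle}. Everything else that we assume is classical.

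We now describe the argument. In \cite{ch-obstacle} the lower bound
$\log|f_m(i\sigma)|\geq c\sigma^d$ is set against the upper bound
$\log|f_m(\pm r)|=O(r^{d-1})$ on the real axis. The upper bound is the
delicate step. It is deduced there from inside-outside duality, Weyl's law for
the interior problem, and the Weyl asymptotics of the scattering phase. It can
also be deduced from high energy resolvent estimates, as in
\cite[Section 2]{ch-sharp}.

Our main observation is that this step can be omitted. Unitarity alone gives
$$0\leq\log|f_m(r)|\leq\kappa\log|f_m(-r)|\quad\text{with }\kappa<1.$$
On the other hand, $r^{-d}\sin d\theta$ is harmonic and, as $d$ is even,
vanishes on the rays $\theta=0,\pi/2,\pi$. If $f_m$ has few zeros, Green's
formula with this function shows that the averages of $r^{-d}\log|f_m|$ on the
three rays nearly agree, up to a sign on the middle one. Since $\kappa<1$, all
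three must then be small. This contradicts the lower bound on the imaginary
axis.

Section \ref{s:bounds} proves the inequality above and a crude growth bound.
Section \ref{s:lower} proves the lower bound on the imaginary axis. It rests,
as in \cite{ch-obstacle}, on a positivity property found by Lax and Phillips
\cite{la-ph} and Beale \cite{beale}. We derive what we need directly, and use
one term of a power series where \cite{ch-obstacle} uses uniform Bessel
asymptotics. Section \ref{s:ca} contains the Green's formula argument, a
smoothed form of Carleman's formula \cite[Chapter V]{levin}. It takes the
place of both Govorov's factorization theorem and the analysis of $S(\lambda)$
at $\lambda=0$ in \cite{ch-obstacle}. Section \ref{s:proof} finishes the
proof.

Until Section \ref{s:proof}, $m\geq1$ is fixed. The letters $c,C$ denote
positive constants which may depend on $P$ and $m$. We identify
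$\{\lambda\in\Lambda: 0\leq\arg\lambda\leq\pi\}$ with
$$H=\{\lambda\in\Complex\setminus\{0\}:\ \Im\lambda\geq0\},$$
so that $-r$ means $e^{i\pi}r$.

\section{Bounds on $|f_m(\lambda)|$ for $0\leq\arg\lambda\leq\pi$}
\label{s:bounds}

We first recall the scattering matrix. For $\phi\in L^2(\Sphere^{d-1})$ let
$$(E_\lambda\phi)(x)=\int_{\Sphere^{d-1}}e^{i\lambda x\cdot\omega}
\phi(\omega)\,d\omega,\qquad (J\phi)(\omega)=\phi(-\omega).$$
Fix a real $\chi\in C_c^\infty(\Real^d)$ equal to $1$ near $\overline{\mco}$.
For $\lambda\in H$, the incident wave $v=E_\lambda\phi$ produces the scattered
wave
$$w=-\chi v-R(\lambda)[\Delta,\chi]v.$$
Thus $(\Delta+\lambda^2)w=0$ in $\Omega$, the sum $v+w$ satisfies the boundary
condition, and $w\in H^2(\Omega)$ if $\Im\lambda>0$. By definition,
$A(\lambda)\phi$ is $(i\lambda/2\pi)^{(d-1)/2}$ times the far field pattern of
$w$. Green's representation of $w$ turns this into
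\begin{equation}\label{eq:Abdry}
\langle A(\lambda)\phi,\psi\rangle=ic_d\lambda^{d-2}\int_{\partial\mco}
\left(\overline{E_{\bar\lambda}\psi}\;\partial_nw
-w\,\partial_n\overline{E_{\bar\lambda}\psi}\right),
\qquad c_d=\pi(2\pi)^{-d}.
\end{equation}
It is classical that $S(r)=I+A(r)$ is unitary for $r>0$; see \cite{s-t}. (The
convention of \cite{ch-hi} gives $JSJ$, which leads to the same $f_m$.)

Green's formula in $\Omega$, applied to $w$ and
$\chi\overline{E_{\bar\lambda}\psi}$, shows that the integral in
(\ref{eq:Abdry}) equals $-\langle w,[\Delta,\chi]E_{\bar\lambda}\psi\rangle$.
Hence (compare \cite[Proposition 2.1]{pe-zw})
\begin{equation}\label{eq:A}
A(\lambda)=ic_d\lambda^{d-2}\bigl([\Delta,\chi]E_{\bar\lambda}\bigr)^*
\bigl(\chi+R(\lambda)[\Delta,\chi]\bigr)E_\lambda .
\end{equation}
This operator has a smooth kernel depending holomorphically on $\lambda$ in a
neighborhood of $H$. So it is of trace class, and $f_m$ is holomorphic there.

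Complex conjugation of kernels takes $E_\lambda$ to $E_{-\bar\lambda}$ and
$R(\lambda)$ to $R(-\bar\lambda)$. As $d-2$ is even, by (\ref{eq:A}) it takes
$A(\lambda)$ to $-A(-\bar\lambda)$. We obtain the known symmetry (compare
\cite[Proposition 2.1]{ch-hi})
\begin{equation}\label{eq:sym}
|f_m(-r)|=|\det(I-mA(r))|,\qquad r>0.
\end{equation}

\begin{prop}\label{p:real}
There is a $\kappa\in(0,1)$ such that
$$0\leq\log|f_m(r)|\leq\kappa\log|f_m(-r)|\quad\text{for all } r>0.$$
\end{prop}
\begin{proof}
Let $a_j$ be the eigenvalues of $A(r)$. Unitarity gives $|1+a_j|=1$, so
$2\Re a_j=-|a_j|^2$ and $|a_j|^2\leq4$. Therefore
$|1\pm ma_j|^2=1+(m^2\mp m)|a_j|^2$, and by (\ref{eq:sym})
$$\log|f_m(\pm r)|=\frac12\sum_j\log\bigl(1+(m^2\mp m)|a_j|^2\bigr).$$
The quotient $\log(1+(m^2-m)s)/\log(1+(m^2+m)s)$ lies in $[0,1)$ for
$0<s\leq4$, and tends to $(m-1)/(m+1)$ as $s\downarrow0$. Thus it is bounded
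by some $\kappa\in(0,1)$, and we compare the two sums term by term.
\end{proof}

Let $\{Y_j\}$ be an orthonormal basis of $L^2(\Sphere^{d-1})$ consisting of
spherical harmonics, and let $l_j$ be the degree of $Y_j$. The number $N_l$ of
these of degree $l$ satisfies
$$c(1+l)^{d-2}\leq N_l\leq C(1+l)^{d-2}.$$
The next estimate is of a familiar type; see \cite{zw}. Because we need it
only after integration in $\theta$, the trivial resolvent bound is enough.

\begin{prop}\label{p:growth}
For $r\geq1$,
$$\int_0^\pi\log_+|f_m(re^{i\theta})|\,d\theta\leq Cr^d.$$
\end{prop}
\begin{proof}
Let $\lambda=re^{i\theta}$ with $0<\theta<\pi$. Since $Y_j$ is orthogonal to
the polynomials of degree less than $l_j$, only the terms of degree at least
$l_j$ in the Taylor series of $e^{i\lambda x\cdot\omega}$ contribute to
$E_\lambda Y_j$. Now $\sum_{k\geq l}s^k/k!\leq e^{es-l}$ for $s\geq0$, so
$$|E_\lambda Y_j|+|\nabla E_\lambda Y_j|\leq e^{Cr-l_j}
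\quad\text{on }\supp\chi.$$
Also $\|[\Delta,\chi]E_{\bar\lambda}\|\leq e^{Cr}$, and
$\|R(\lambda)\|\leq1/\sin\theta$ by the spectral theorem. Thus (\ref{eq:A})
gives
$$m\|A(\lambda)Y_j\|\leq e^{\tau-l_j},\qquad
\text{where }\tau=Cr+\log(1/\sin\theta)\geq1.$$
Hadamard's inequality bounds a determinant by the product of the lengths of
its columns. Applying it to the finite sections of $I+mA(\lambda)$ in the
basis $\{Y_j\}$, we find
$$\log|f_m(\lambda)|\leq\sum_{l\geq0}N_l\log(1+e^{\tau-l})
\leq\sum_{l\leq\tau}N_l(1+\tau)+\sum_{l>\tau}N_le^{\tau-l}\leq C\tau^d.$$
The proposition follows, as $(\log\sin\theta)^d$ is integrable on $(0,\pi)$.
\end{proof}

\section{A lower bound on $|f_m(i\sigma)|$ as $\sigma\rightarrow\infty$}
\label{s:lower}

Translating $\mco$ does not change the resonances, so we assume from now on
that $\mco$ contains a ball $B=\{|x|<a\}$. For $\sigma>0$ define an operator
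$G_0=G_0(\sigma)\geq0$ on $L^2(\Sphere^{d-1})$ by
$$\langle G_0\phi,\phi\rangle=\frac{c_d\sigma^d}{2}
\int_B|E_{i\sigma}\phi|^2\,dx.$$
The first lemma is a quantitative form of the positivity used in
\cite{beale,la-ph}.

\begin{lemma}\label{l:pos}
For large $\sigma$ and one choice of sign, $A(i\sigma)=\pm iJG_1$, where $G_1$
is self-adjoint and $G_1\geq G_0$.
\end{lemma}
\begin{proof}
Take $\lambda=i\sigma$ and $\psi=J\phi$ in (\ref{eq:Abdry}). Then
$E_{\bar\lambda}\psi=E_\lambda\phi=v$, so
$$\langle JA(i\sigma)\phi,\phi\rangle=i^{d-1}c_d\sigma^{d-2}q,\qquad
q=\int_{\partial\mco}(\bar v\,\partial_nw-w\,\partial_n\bar v).$$
Write $\mce_D(g)=\int_D(|\nabla g|^2+\sigma^2|g|^2)$. By Green's formula,
$$\int_{\partial\mco}\bar w\,\partial_nw=\mce_\Omega(w),\qquad
\int_{\partial\mco}\bar v\,\partial_nv=-\mce_\mco(v).$$
In the Dirichlet case $w=-v$ on $\partial\mco$, and so
$$-q=\mce_\Omega(w)+\mce_\mco(v).$$
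In the Robin case put $\mcb=\partial_n+h$. Then $\mcb w=-\mcb v$, and so
\begin{align*}
q&=\int_{\partial\mco}(\bar v\,\mcb w-w\,\overline{\mcb v})
=\int_{\partial\mco}(w\,\overline{\mcb w}-\bar v\,\mcb v)\\
&=\mce_\Omega(w)+\int_{\partial\mco}h|w|^2
+\mce_\mco(v)-\int_{\partial\mco}h|v|^2.
\end{align*}
Here $h\geq0$, and the trace inequality gives
$\int_{\partial\mco}h|v|^2\leq\int_\mco(|\nabla v|^2+C|v|^2)$.

Thus, for large $\sigma$, the quantity $-q$ (Dirichlet) or $q$ (Robin) is real
and at least $\frac12\sigma^2\int_B|v|^2$, for every $\phi$. Since
$i^{d-1}=\pm i$ and $J^2=I$, this proves the lemma.
\end{proof}

A monotonicity property related to the next lemma is used for potentials in
\cite{ch-fixed}.

\begin{lemma}\label{l:mono}
Let $K$ be self-adjoint with $K^2=I$, and let $0\leq T_0\leq T_1$ be of trace
class. Then $|\det(I+iKT_1)|\geq|\det(I+iKT_0)|$.
\end{lemma}
\begin{proof}
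For $0\leq s\leq1$ let $T_s=T_0+s(T_1-T_0)$ and $M=K+iT_s=K(I+iKT_s)$. If
$Mx=0$, then $\langle T_sx,x\rangle=\Im\langle Mx,x\rangle=0$. Hence $T_sx=0$,
so $Kx=0$ and $x=0$. By the Fredholm alternative $M$ is invertible. From
$M^*-M=-2iT_s$ we get
$$\tfrac12\bigl(iM^{-1}+(iM^{-1})^*\bigr)=M^{-1}T_s(M^{-1})^*\geq0.$$
Therefore
\[
\frac{d}{ds}\log|\det(I+iKT_s)|=\Re\tr\bigl(iM^{-1}(T_1-T_0)\bigr)\geq0.
\qedhere
\]
\end{proof}

\begin{prop}\label{p:imag}
For large $\sigma$, $\ \log|f_m(i\sigma)|\geq c\sigma^d$.
\end{prop}
\begin{proof}
Lemma \ref{l:pos}, and Lemma \ref{l:mono} with $K=\pm J$ and $T_k=mG_k$, give
$$|f_m(i\sigma)|\geq|\det(I\pm imJG_0)|.$$
Let $Y$ be a spherical harmonic of degree $l$, and let $\nu=l+d/2-1$. Then
$JY=(-1)^lY$. For $\rho>0$ and $\omega\in\Sphere^{d-1}$, the Funk--Hecke
formula gives
$$(E_{i\sigma}Y)(\rho\omega)
=(-1)^l(2\pi)^{d/2}(\sigma\rho)^{1-d/2}I_\nu(\sigma\rho)\,Y(\omega),$$
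where $I_\nu$ is the modified Bessel function. Hence $G_0$ is diagonal in the
basis $\{Y_j\}$, and its eigenvalue in degree $l$ is
$$\gamma_l=\frac\pi2\int_0^{a\sigma}I_\nu(t)^2\,t\,dt.$$
The power series of $I_\nu$ has positive coefficients. For $l\geq1$ and
$t\geq6\nu$, its first term shows that
$$I_\nu(t)\geq(t/2)^\nu/\nu!\geq3^\nu\geq e^l.$$
If $\sigma$ is large and $1\leq l\leq a\sigma/7$, then
$[6\nu,6\nu+1]\subset[0,a\sigma]$, so that $\gamma_l\geq e^l$. We conclude
that
\[
\log|f_m(i\sigma)|\geq\frac12\sum_{l\geq0}N_l\log(1+m^2\gamma_l^2)
\geq\sum_{1\leq l\leq a\sigma/7}lN_l\geq c\sigma^d.\qedhere
\]
\end{proof}

\section{A complex-analytic result}\label{s:ca}

\begin{prop}\label{p:ca}
Let $d\geq2$ be even, let $0<\kappa<1$ and $c_1>0$, and let $f$ be holomorphic
in a neighborhood of $H$. Suppose that for all large $r$
\begin{enumerate}
\item[(i)] $0\leq\log|f(r)|\leq\kappa\log|f(-r)|$,
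\item[(ii)] $\int_0^\pi\log_+|f(re^{i\theta})|\,d\theta\leq Cr^d$,
\item[(iii)] $\log|f(ir)|\geq c_1r^d$.
\end{enumerate}
Let $\tilde n(r)$ count, with multiplicity, the zeros of $f$ with $\Im z>0$
and $1\leq|z|<r$. Then $\tilde n(r)\geq cr^d$ for some $c>0$ and all large
$r$.
\end{prop}
\begin{proof}
Put $u(t,\theta)=\log|f(e^{t+i\theta})|$, and write the zeros of $f$ as
$e^{t_j+i\theta_j}$. Then $\Delta u=2\pi\sum_j\delta_{(t_j,\theta_j)}$. By (i)
and (iii), for large $t$ there are no zeros on the lines
$\theta=0,\pi/2,\pi$.

Let $\alpha(t)$ be $C^1$, piecewise smooth, and compactly supported in the
region of large $t$. Set
$$U(\theta)=\int\alpha(t)u(t,\theta)\,dt.$$
Let $g$ be continuous on $[0,\pi]$ and smooth on $[0,\pi/2]$ and on
$[\pi/2,\pi]$, with $g(0)=g(\pi)=0$. Denote the jump
$g'(\frac\pi2+)-g'(\frac\pi2-)$ by $[g']$. Green's formula on the two strips
$0<\theta<\pi/2$ and $\pi/2<\theta<\pi$ gives
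\begin{multline}\label{eq:green}
2\pi\sum_j\alpha(t_j)g(\theta_j)
=\iint u\,(\alpha''g+\alpha g'')\,dt\,d\theta\\
+g'(0)U(0)+[g']\,U(\pi/2)-g'(\pi)U(\pi).
\end{multline}
The boundary terms containing $\partial_\theta u$ vanish on $\theta=0,\pi$ and
cancel on $\theta=\pi/2$.

We first use (\ref{eq:green}) to show that for large $T$
\begin{equation}\label{eq:L1}
\int_0^\pi\int_{T-1}^{T+1}|u|\,dt\,d\theta\leq Ce^{dT}.
\end{equation}
Take $\alpha(t)=\cos^2(t-T)$ for $|t-T|\leq\pi/2$ and $\alpha(t)=0$ otherwise,
and take $g(\theta)=\sinh^2(\min(\theta,\pi-\theta))$. For $|t-T|<\pi/2$ we
have $\alpha''=2-4\alpha$ and $g''=2+4g$, so
$\alpha''g+\alpha g''=2(\alpha+g)$. The left side of (\ref{eq:green}) is
nonnegative. Moreover $g'(0)=g'(\pi)=0$ and $[g']<0$, while $U(\pi/2)\geq0$ by
(iii). Hence
$$\iint_{|t-T|<\pi/2}u\,(\alpha+g)\,dt\,d\theta\geq0.$$
Since $|u|=2u_+-u$, the integral of $|u|(\alpha+g)$ over this rectangle is at
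most twice that of $u_+(\alpha+g)$, which is $O(e^{dT})$ by (ii). As
$\alpha+g\geq\cos^21$ for $|t-T|\leq1$, this proves (\ref{eq:L1}).

Next fix a smooth $\beta:\Real\rightarrow[0,1]$ which is $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$. For $L>2$ and large $T$ take
$$\alpha(t)=e^{-dt}\eta(t),\qquad\eta(t)=\beta(t-T)\,\beta(T+L-t).$$
Let $g$ be $\sin d\theta$ on one of the intervals $[0,\pi/2]$, $[\pi/2,\pi]$,
and $0$ on the other. This function is continuous because $d$ is even. Now
$$\alpha''g+\alpha g''=e^{-dt}(\eta''-2d\eta')g,$$
which vanishes unless $t\in[T,T+1]\cup[T+L-1,T+L]$. By (\ref{eq:L1}), the
double integral in (\ref{eq:green}) is therefore bounded in absolute value by
a constant $C_0$ \emph{independent of both $T$ and $L$}. The left side of
(\ref{eq:green}) has absolute value at most $2\pi e^{-dT}\tilde n(e^{T+L})$.
Set
$$\epsilon=(-1)^{d/2},\qquad X=C_0+2\pi e^{-dT}\tilde n(e^{T+L}).$$
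For the two choices of $g$, the boundary terms in (\ref{eq:green}) are
$d\,(U(0)-\epsilon U(\pi/2))$ and $d\,(\epsilon U(\pi/2)-U(\pi))$. Thus
$$|U(0)-\epsilon U(\pi/2)|\leq X,\qquad|\epsilon U(\pi/2)-U(\pi)|\leq X.$$
By (i), $0\leq U(0)\leq\kappa U(\pi)$, so that
$$0\leq(1-\kappa)U(\pi)\leq U(\pi)-U(0)\leq2X.$$
Since $\eta=1$ on an interval of length $L-2$, (iii) now gives
$$c_1(L-2)\leq U(\pi/2)\leq U(\pi)+X\leq\frac{3X}{1-\kappa}.$$
Fix $L$ so large that this forces $X\geq C_0+2\pi$. Then
$\tilde n(e^{T+L})\geq e^{dT}$ for all large $T$. That is,
$\tilde n(r)\geq e^{-dL}r^d$ for all large $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Suppose first that $m\geq1$. Propositions \ref{p:real}, \ref{p:growth} and
\ref{p:imag} are the hypotheses (i), (ii) and (iii) of Proposition \ref{p:ca}
for $f=f_m$. So, for all large $r$, the function $f_m$ has at least $cr^d$
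zeros in $\Lambda_0$ of modulus less than $r$. By Proposition \ref{p:zeros},
$n_m(r)\geq cr^d$.

To treat the negative sheets, let
$\lambda^\sharp=|\lambda|e^{i(\pi-\arg\lambda)}$. Since $P$ commutes with
complex conjugation, the kernel of $R(\lambda^\sharp)$ is the complex
conjugate of that of $R(\lambda)$ for $\lambda\in\Lambda_0$. By analytic
continuation the same holds on all of $\Lambda$. The map
$\lambda\mapsto\lambda^\sharp$ takes $\Lambda_m$ onto $\Lambda_{-m}$, and so
$n_{-m}(r)=n_m(r)$.

This proves (\ref{eq:main}) for every $m\neq0$. Together with
(\ref{eq:vodev}), it gives $\log n_m(r)/\log r\rightarrow d$. \qed

\end{document}
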